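# Short Proofs of Two Approximation Theorems for Linear Threshold Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Diakonikolas and Servedio showed that every linear threshold function $f$ on $\{-1,1\}^n$ is $\epsilon$-close to a threshold function of $\mathrm{Inf}(f)^2\cdot\mathrm{poly}(1/\epsilon)$ variables, and also to one with integer weights at most $n^{3/2}\cdot 2^{\tilde O(1/\epsilon^{2/3})}$. We give short, elementary proofs of both theorems, with better bounds.

For the first, we delete the variables of small influence and show that $\mathrm{Inf}(f)^2/\epsilon^2$ variables suffice. For the second, Bessel's inequality, the pigeonhole principle and Cramer's rule give weights at most $\sqrt n\cdot(1/\epsilon)^{O(\log(1/\epsilon))}$. Neither proof uses the critical index, Gaussian approximation, or any earlier structural theorem about threshold functions.

A further argument, not needed for these two proofs, lowers the weights to $\sqrt n\cdot(1/\epsilon)^{O(\log\log(1/\epsilon))}$. This matches the known lower bound in each parameter.

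## 1 Introduction

A *threshold function* is a map $f:\{-1,1\}^n\to\{-1,1\}$ given by $f(x)=\mathrm{sign}(w\cdot x-\theta)$, with $w\in\mathbb R^n$, $\theta\in\mathbb R$ and $\mathrm{sign}(0)=1$. An exact description of such a function can require all $n$ variables and integer weights as large as $2^{\Omega(n\log n)}$ [Hås94]. Much less is needed if a few errors are tolerated. We call $g$ an *$\epsilon$-approximator* for $f$ if $\Pr[f(x)\ne g(x)]\le\epsilon$. Here and below $x$ is uniform on the cube, and logarithms are to base 2.

Diakonikolas and Servedio [DS09] proved two main theorems about approximators, one bounding the number of variables and one bounding the weights. We reprove and strengthen both.

### 1.1 First main result: approximation by juntas.

Let $x^{\oplus i}$ be $x$ with coordinate $i$ negated. Write $\mathrm{Inf}_i(f)=\Pr[f(x)\neq f(x^{\oplus i})]$ and $\mathrm{Inf}(f)=\sum_i\mathrm{Inf}_i(f)$. By Friedgut's theorem [Fri98], any Boolean function has an $\epsilon$-approximator with $2^{O(\mathrm{Inf}(f)/\epsilon)}$ relevant variables. For threshold functions, Theorem 1 of [DS09] reduces this number to $\mathrm{Inf}(f)^2\cdot\mathrm{poly}(1/\epsilon)$, with a polynomial of degree in the hundreds. We prove:

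**Theorem 1** (First Main Theorem). *For every threshold function $f$ and every $\epsilon>0$, some threshold function depending on at most $\mathrm{Inf}(f)^2/\epsilon^2$ variables is an $\epsilon$-approximator for $f$.*

**Techniques.** The proof in [DS09] first invokes a structure theorem of O'Donnell and Servedio [OS08] to replace the small weights by influences. It then samples a sparse linear form and analyzes it with the Hoeffding and Berry–Esséen bounds.

We keep the given weights and delete the variables of small influence. The error is bounded by the correlation of $f$ with the deleted part of the linear form. This is a conditional version of the argument by which Gotsman and Linial [GL94] bound the low-degree Fourier weight of a threshold function using Khintchine's inequality.

### 1.2 Second main result: approximation with small integer weights.

Servedio [Ser07] constructed $\epsilon$-approximators with integer weights at most $\sqrt n\cdot2^{\tilde O(1/\epsilon^2)}$. Theorem 2 of [DS09] gives $n^{3/2}\cdot2^{\tilde O(1/\epsilon^{2/3})}$. The best earlier bound we know is $\sqrt n\cdot(1/\epsilon)^{O(\log^2(1/\epsilon))}$, due to De, Diakonikolas, Feldman and Servedio [DDFS14]. The following implies all three.

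**Theorem 2** (Second Main Theorem). *Let $0<\epsilon\le1/2$. Every threshold function on $\{-1,1\}^n$ has an $\epsilon$-approximator $\mathrm{sign}(z\cdot x-\theta')$ with $z\in\mathbb Z^n$ and*
$$\|z\|_2\le\sqrt n\cdot(1/\epsilon)^{O(\log(1/\epsilon))}.$$

**Techniques.** The proof in [DS09] combines a representation having well-separated weights, an anti-concentration theorem of Halász [Hal77], and a case analysis on the critical index. The proof in [DDFS14] combines a robust form of Chow's theorem with a boosting-type algorithm. The robust Chow theorem in turn rests on the critical index and on a geometric argument of Goldberg [Gol06].

Like Goldberg, we exploit the presence of many cube points near the separating hyperplane. We scale $w$ so that the slab $|w\cdot x-\theta|\le1$ just captures an $\epsilon$ fraction of the cube. Then every weight is within 1 of a signed sum of at most $\log(1/\epsilon)$ distinguished weights. This is an approximate version of the "zeroth inverse theorem" of Tao and Vu [TV09], and we prove it by pigeonhole. We re-choose only the distinguished weights and the threshold, so the classical determinant argument of Muroga, Toda and Takasu [MTT61] runs in dimension at most $1+\log(1/\epsilon)$. We finish by rounding, as in [Ser07, DS09].

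**Discussion.** The known lower bound on the weights is $\max\{\Omega(\sqrt n),(1/\epsilon)^{\Omega(\log\log(1/\epsilon))}\}$; see [Hås94, Gol06, Ser07] and the account in [DDFS14]. One more lemma closes the gap in $\epsilon$.

**Theorem 3.** *For $0<\epsilon\le1/4$, the bound in Theorem 2 can be replaced by $\|z\|_2\le\sqrt n\cdot(1/\epsilon)^{O(\log\log(1/\epsilon))}$.*

**Organization.** Sections 2 and 3 contain complete proofs of Theorems 1 and 2. Section 4 proves Theorem 3 and can be skipped by a reader interested only in the theorems of [DS09].

## 2 Theorem 1: Approximation by juntas

### 2.1 Preliminaries.

We write $\|\cdot\|$ for the Euclidean norm and $\widehat F(i)=\mathbf E[F(x)x_i]$. The functions $x_i$ are orthonormal. This gives Bessel's inequality $\sum_i\widehat F(i)^2\le\mathbf E[F^2]$ and Chebyshev's inequality $\Pr[|a\cdot x|\ge\lambda]\le\|a\|^2/\lambda^2$.

For $X=a\cdot x$, expanding gives $\mathbf E X^4\le3\|a\|^4$. Hölder's inequality $\mathbf EX^2\le(\mathbf E|X|)^{2/3}(\mathbf EX^4)^{1/3}$ then yields Khintchine's inequality in the form
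$$\mathbf E|a\cdot x|\ge\|a\|/\sqrt3\ge\|a\|/2. \tag{1}$$

If $F$ is a nondecreasing function of $w\cdot x$, then raising $x_i$ from $-1$ to $1$ never moves $F$ up at one point and down at another. Hence
$$|\widehat F(i)|=\tfrac12\,\mathbf E\,|F(x)-F(x^{\oplus i})|. \tag{2}$$
In particular, $|\widehat f(i)|=\mathrm{Inf}_i(f)$ for a threshold function $f$.

### 2.2 The cost of deleting variables.

**Lemma 4.** *Let $f(x)=\mathrm{sign}(w\cdot x-\theta)$, let $T\subseteq[n]$, and let $g(x)=\mathrm{sign}(\sum_{i\notin T}w_ix_i-\theta)$. Then*
$$\Pr[f\ne g]\le\Big(\sum_{i\in T}\mathrm{Inf}_i(f)^2\Big)^{1/2}.$$

*Proof.* Put $X=\sum_{i\in T}w_ix_i$ and $\sigma^2=\sum_{i\in T}w_i^2$. We may assume $\sigma>0$, since otherwise $f=g$.

Fix the variables outside $T$, so that $g=\mathrm{sign}(y)$ and $f=\mathrm{sign}(y+X)$ for a constant $y$. The event $D=\{f\neq g\}$ is $\{X<-y\}$ if $y\ge0$, and $\{X\ge-y\}$ if $y<0$. In both cases $(f-g)X=2|X|\mathbf 1_D$.

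The event $D$ prescribes the sign of $X$ and a lower bound on $|X|$. Since $X$ is symmetric, conditioning on $D$ cannot decrease the mean of $|X|$. Using $\mathbf E[gX]=0$ and (1), we get
$$\mathbf E[fX]=2\,\mathbf E\big[|X|\mathbf 1_D\big]\ge2\Pr[D]\cdot\mathbf E|X|\ge\sigma\Pr[D].$$
Now average over the variables outside $T$ and apply Cauchy–Schwarz:
$$\sigma\Pr[f\ne g]\le\mathbf E[fX]=\sum_{i\in T}w_i\widehat f(i)\le\sigma\Big(\sum_{i\in T}\mathrm{Inf}_i(f)^2\Big)^{1/2}.\qquad\square$$

### 2.3 Proof of Theorem 1.

Let $I=\mathrm{Inf}(f)$. If $I=0$ then $f$ is constant. Otherwise take $T=\{i:\mathrm{Inf}_i(f)<\epsilon^2/I\}$. At most $I^2/\epsilon^2$ variables lie outside $T$, and
$$\sum_{i\in T}\mathrm{Inf}_i(f)^2\le(\epsilon^2/I)\cdot I=\epsilon^2.$$
Lemma 4 gives the approximator. $\square$

### 2.4 Discussion.

The bound is tight up to a constant factor, as one sees by varying a parameter in Proposition 14 of [DS09]. Let $f$ be the AND of $a$ variables and the majority of $b\ge a^2$ further variables. This is a threshold function with $\mathrm{Inf}(f)=\Theta(2^{-a}\sqrt b)$. A function of at most $b/2$ variables disagrees with the majority with constant probability, so it disagrees with $f$ with probability $\Omega(2^{-a})$. If $2^{-a}$ is a large enough constant times $\epsilon$, every $\epsilon$-approximator therefore needs $b/2=\Omega(\mathrm{Inf}(f)^2/\epsilon^2)$ variables.

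## 3 Theorem 2: Approximation with small integer weights

It suffices to construct a $2\epsilon$-approximator for each $\epsilon\le1/4$. Write $f=\mathrm{sign}(\ell)$ with $\ell(x)=w\cdot x-\theta$. After decreasing $\theta$ slightly, we may assume that $\ell$ has no zero on the cube. Divide $\ell$ by the least $\lambda$ for which $\Pr[|\ell|\le\lambda]\ge\epsilon$. Then
$$\Pr[|\ell|<1]<\epsilon\le\Pr[|\ell|\le1]. \tag{3}$$

The proof has three steps:

1. Use the right side of (3) to express $w$, up to a small remainder, in terms of $\log(1/\epsilon)$ numbers.
2. Re-choose these numbers to be small, keeping margin 1 on most inputs. The left side of (3) makes this possible.
3. Round to integers.

Throughout, $M=9/\epsilon^2$.

### 3.1 The structure of the weights.

The first lemma is a case of the Kolmogorov–Rogozin inequality [Rog61], up to the constant. The proof mimics the usual proof that monotone functions have total influence at most $\sqrt n$.

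**Lemma 5.** $\sum_i\min(w_i^2,1)\le M$.

*Proof.* Let $F(x)$ be $\ell(x)$ truncated to $[-3,3]$. If $|\ell(x)|\le1$, then flipping $x_i$ changes $F$ by at least $2\min(|w_i|,1)$. So (2) and (3) give $|\widehat F(i)|\ge\epsilon\min(|w_i|,1)$. By Bessel's inequality, $\sum_i\widehat F(i)^2\le9$. $\square$

**Lemma 6.** *There is a set $B\subseteq[n]$ with $|B|\le\log(1/\epsilon)$ and a decomposition*
$$w=Aw_B+r,\qquad w_B=(w_j)_{j\in B},$$
*in which $A\in\{-1,0,1\}^{n\times B}$ has linearly independent columns and at most $M$ nonzero rows, $\max_i|r_i|\le1$, and $\|r\|^2\le M$.*

*Proof.* Call $B$ *dissociated* if $|\sum_{j\in B}c_jw_j|>1$ for every nonzero $c\in\{-1,0,1\}^B$. Take a maximal dissociated set $B$, possibly empty.

Two distinct points $x,x'$ with $|\ell(x)|,|\ell(x')|\le1$ cannot agree outside $B$, since $c=(x-x')/2$ would have $|c\cdot w|\le1$. Hence $\epsilon\le\Pr[|\ell|\le1]\le2^{-|B|}$.

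We now write each $w_i$ as $a_i\cdot w_B+r_i$, where $a_i$ will be row $i$ of $A$.

- If $i\in B$, take $a_i$ to be the $i$-th unit vector and $r_i=0$. These rows make the columns independent.
- If $|w_i|\le1$ (which forces $i\notin B$), take $a_i=0$ and $r_i=w_i$.
- Otherwise, $B\cup\{i\}$ is not dissociated, and any witness $c$ has $c_i=\pm1$. Solving for $w_i$ gives $a_i\in\{-1,0,1\}^B$ with $|r_i|\le1$.

In all cases $|r_i|\le\min(|w_i|,1)$, and $a_i\ne0$ only if $|w_i|>1$. Lemma 5 now bounds both $\|r\|^2$ and the number of nonzero rows. $\square$

### 3.2 From structure to a short weight vector.

**Lemma 7.** *There are $v\in\mathbb R^n$ and $t\in\mathbb R$ with $\|v\|\le(1/\epsilon)^{O(\log(1/\epsilon))}$ such that $f(x)(v\cdot x-t)\ge1$ for all but a $\frac32\epsilon$ fraction of inputs.*

*Proof.* Take $B,A,r$ from Lemma 6 and let $d=|B|$. Put
$$G=\{x:\ |\ell(x)|\ge1,\ |r\cdot x|\le M\}.$$
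By (3) and Chebyshev's inequality, $\Pr[x\notin G]\le\epsilon+1/M\le\frac32\epsilon<\frac12$. Consider the following inequalities in the unknowns $(u,t)\in\mathbb R^{d}\times\mathbb R$:
$$f(x)\,\big(u\cdot A^{\mathsf T}x-t\big)\ \ge\ 1-f(x)\,(r\cdot x)\qquad(x\in G). \tag{4}$$
They say that $v=Au+r$ has margin 1 on $G$, so $(w_B,\theta)$ is a solution.

The solution set contains no line. Indeed, the direction $(u,t)$ of such a line would satisfy $Au\cdot x-t=0$ on $G$. A nonzero affine form vanishes on at most half of the cube, so $Au=0$ and $t=0$, and hence $u=0$.

The solution set therefore has a vertex $(u,t)$, at which $d+1$ linearly independent inequalities are tight. The coefficients in (4) are integers of magnitude at most $M$, and the right sides have magnitude at most $2M$. In Cramer's rule the denominator is a nonzero integer, so $|u_j|\le(d+1)!\,(2M)^{d+1}$ for each $j$. Thus
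$$\|Au+r\|\le d\sqrt M\,(d+1)!\,(2M)^{d+1}+\sqrt M=(1/\epsilon)^{O(\log(1/\epsilon))}.\qquad\square$$

### 3.3 Proof of Theorem 2.

Take $v,t$ from Lemma 7. Let $K=\sqrt{n/\epsilon}$ and let $z$ be a nearest integer vector to $Kv$. Then $\|z-Kv\|^2\le n/4$, so
$$\Pr\big[|(z-Kv)\cdot x|\ge K\big]\le\epsilon/4.$$
Outside this event, $f(x)(v\cdot x-t)\ge1$ implies $f(x)(z\cdot x-Kt)>0$. Hence $\mathrm{sign}(z\cdot x-Kt)$ is a $2\epsilon$-approximator for $f$. Its weights satisfy
$$\|z\|\le K\|v\|+\sqrt n\le\sqrt n\cdot(1/\epsilon)^{O(\log(1/\epsilon))}.$$
The threshold can also be made an integer, by rounding it up. $\square$

## 4 Extension to the optimal dependence on $\epsilon$

Lemma 7 loses a factor $\mathrm{poly}(1/\epsilon)$ for each column of $A$. We now replace these columns by a lattice whose entire covolume is small. It suffices to take $\epsilon=2^{-k}$ for an integer $k\ge3$ and to find a $4\epsilon$-approximator with $\|z\|\le\sqrt n\cdot k^{O(k)}$. We keep the normalization (3) and the objects $B,A,r$ of Lemma 6, so $|B|\le k$.

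We use two standard results.

- **Hoeffding's inequality.** If $\|q\|=1$ and $\lambda>0$, then $\Pr[|q\cdot x|>\lambda]\le2\exp(-\lambda^2/2)$.
- **Blichfeldt's inequality** [Bli21]; see also [HW07]. Let $\Lambda$ be a full-rank lattice of covolume $\Delta$ in an $m$-dimensional Euclidean space. If a convex body $C$ contains $m+1$ affinely independent points of $\Lambda$, then $|C\cap\Lambda|\le m!\,\mathrm{vol}(C)/\Delta+m$.

### 4.1 The weights lie near a lattice subspace of small covolume.

The first step below is the Fourier method of Esséen [Ess68] and Halász [Hal77]. Its formulation through the distance from $sw$ to $\mathbb Z^n$ is familiar from [RV08].

**Lemma 8.** *There is a subspace $U\subseteq\mathbb R^n$ of dimension $m\le k$, spanned by integer vectors, such that $\mathrm{dist}(w,U)$ and the covolume $\Delta$ of $U\cap\mathbb Z^n$ in $U$ are both at most $k^{O(k)}$. (For $U=\{0\}$ we set $\Delta=1$.)*

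*Proof.* Put $R=4\sqrt k$ and $\delta=\epsilon/(60(5k)^k)$, so that $1/\delta=k^{O(k)}$. If $\|w\|\le4kR/\delta$, take $U=\{0\}$. Assume from now on that $\|w\|>4kR/\delta$.

**First step: many multiples of $w$ are close to $\mathbb Z^n$.** Let $\rho(s)=\mathrm{dist}(sw,\mathbb Z^n)$. The function
$$\int_{-1}^1(1-|s|)\exp(\mathrm i\pi sy)\,ds=\Big(\frac{\sin(\pi y/2)}{\pi y/2}\Big)^2$$
is nonnegative, and is at least $1/3$ for $|y|\le1$. Substitute $y=\ell(x)$ and take expectations. Using (3), and $|\cos\pi y|\le\exp(-y^2)$ for $|y|\le1/2$, we obtain
$$\frac\epsilon3\le\int_{-1}^1\prod_j|\cos(\pi sw_j)|\,ds\le\int_{-1}^1\exp(-\rho(s)^2)\,ds.$$
The points with $\rho(s)>2\sqrt k$ contribute at most $2\exp(-4k)\le\epsilon/6$. So $\Omega_0=\{s\in[-1,1]:\rho(s)\le2\sqrt k\}$ has measure at least $\epsilon/6$.

**Second step: many of the nearby integer points lie in one subspace.** Cut $[-1,1]$ into 10 equal intervals and $\mathbb R/\mathbb Z$ into $5k$ equal arcs. Classify $s\in\Omega_0$ by the interval containing $s$ and the arcs containing $sw_j$ for $j\in B$. Some class has measure at least $\delta$. Subtracting one of its elements from it gives a set $\Omega\ni0$, of measure at least $\delta$, on which
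$$|s|\le\tfrac15,\qquad \mathrm{dist}(sw_j,\mathbb Z)\le\tfrac1{5k}\ \ (j\in B),\qquad\rho(s)\le R.$$

For $s\in\Omega$, write $sw_B=b+\eta$ with $b$ integral and $\max_j|\eta_j|\le1/(5k)$. Then
$$sw=Ab+(A\eta+sr),$$
and each coordinate of $A\eta+sr$ has magnitude at most $2/5$. Hence the integer vector nearest to $sw$ is $p(s)=Ab$, and $\|sw-p(s)\|=\rho(s)\le R$.

Let $P=\{p(s):s\in\Omega\}$ and $U=\mathrm{span}(P)$. As $U$ lies in the column space of $A$, its dimension $m$ is at most $k$. Some $s\in\Omega$ has $|s|\ge\delta/3$, and so $\mathrm{dist}(w,U)\le\|w-p(s)/s\|\le3R/\delta$.

**Third step: counting the points.** A given point equals $p(s)$ only for $s$ in an interval of length at most $2R/\|w\|$. Therefore
$$|P|\ge\frac{\delta\|w\|}{2R}>2k\ge2m.$$
In particular $m\ge1$.

Let $w'$ be the orthogonal projection of $w$ onto $U$. Each $p(s)$ is within $R$ of $sw'$. So $P$ lies in a box in $U$ with one side of length $\frac25\|w\|+2R\le2\|w\|$ and $m-1$ sides of length $2R$. Since $P$ contains $0$ and spans $U$, Blichfeldt's inequality gives
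$$\frac{\delta\|w\|}{4R}\le\frac{|P|}2\le|P|-m\le\frac{m!\cdot2\|w\|\,(2R)^{m-1}}{\Delta}.$$
Thus $\Delta\le4\,m!\,(2R)^m/\delta=k^{O(k)}$. $\square$

### 4.2 Proof of Theorem 3.

Take $U,m,\Delta$ from Lemma 8. Let the columns $q_1,\dots,q_m$ of $Q$ be an orthonormal basis of $U$. Write $w=Qu_0+r'$ with $r'\perp U$, and put $W=1+\|r'\|/\sqrt\epsilon\le k^{O(k)}$. Define
$$G'=\{x:\ |\ell(x)|\ge1,\ \ |r'\cdot x|\le W,\ \ |q_j\cdot x|\le2\sqrt k\text{ for all }j\}.$$
By (3) and the inequalities of Chebyshev and Hoeffding,
$$\Pr[x\notin G']\le2\epsilon+2k\exp(-2k)\le3\epsilon<\tfrac12.$$

Consider (4) with $Q,r',G'$ in place of $A,r,G$. It has the solution $(u_0,\theta)$. Exactly as in Lemma 7, it has a vertex $(u,t)$, determined by $m+1$ independent rows of the form $\pm(x^{\mathsf T}Q,-1)$.

Choose $L$ so that the columns of $QL$ form a basis of the lattice $U\cap\mathbb Z^n$; then $|\det L|=\Delta$. Multiplying our rows on the right by $\mathrm{diag}(L,1)$ makes them integral. Their determinant therefore has magnitude at least $1/\Delta$, and Cramer's rule gives
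$$|u_j|\le\Delta\,(m+1)!\,(2\sqrt k)^m(1+W)=k^{O(k)}.$$

So $v=Qu+r'$ has norm at most $k^{O(k)}$ and satisfies $f(x)(v\cdot x-t)\ge1$ on $G'$. The rounding of Section 3.3 adds at most $\epsilon/4$ to the error and gives $\|z\|\le\sqrt n\cdot k^{O(k)}$. $\square$

### 4.3 Discussion.

The exponent in Theorem 3 cannot be improved. If $n$ is just below $\log(1/\epsilon)$, then an $\epsilon$-approximator must be exact. Håstad's function [Hås94] then requires weights $2^{\Omega(n\log n)}=(1/\epsilon)^{\Omega(\log\log(1/\epsilon))}$.

Applying Theorem 3 to the junta of Theorem 1, each with error $\epsilon/2$, sharpens Corollary 13 of [DS09].

**Corollary 9.** *For $0<\epsilon\le1/4$, every threshold function $f$ has an $\epsilon$-approximating threshold function whose weight vector $z\in\mathbb Z^n$ satisfies $\|z\|\le\mathrm{Inf}(f)\cdot(1/\epsilon)^{O(\log\log(1/\epsilon))}$.*

## 5 Conclusions and Future Work

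We have treated the uniform distribution, which is the setting of both main theorems of [DS09]. We have not pursued that paper's extensions to other distributions. Our proofs of Theorems 2 and 3 show only that approximators exist, whereas [DDFS14] also gives an algorithm. It would be interesting to use Lemma 8 to speed up that algorithm for the Chow parameters problem.
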